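\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\hg}{\mathcal{H}_g}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Nb}{\mathcal{N}}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}

\title{Morse Subsets and Stable Subgroups of Handlebody Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Morse subsets of the handlebody group in every genus $g\geq2$. Such a subset is either coarsely dense, or it embeds quasi-isometrically in the hyperbolic graph that carries the largest acylindrical action. It follows that every Morse subgroup of infinite index is stable, and that handlebody groups have the Morse local-to-global property. We also determine which subgroups quasi-isometrically embedded in the disk graph are stable. The main tool is a family of Lipschitz self-maps of the handlebody group, defined by surgery along part of a meridian.
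\end{abstract}

\maketitle

\section{Introduction}

A subset of a finitely generated group is \emph{Morse} if quasigeodesics with endpoints in the subset stay close to it. In a hyperbolic group these are the quasiconvex subsets. In other groups, Morse subgroups need not be hyperbolic. Those that are hyperbolic are the \emph{stable} subgroups of Durham and Taylor \cite{DT,Tran}.

Chesser \cite{Che} proved that a finitely generated subgroup of the genus two handlebody group is stable exactly when it embeds quasi-isometrically in the disk graph $\D$. She also showed that this fails for the handlebody group $\hg$ when $g\geq3$, by finding a loxodromic element that commutes with an annulus twist. Recently Wan \cite{Wan} added edges to $\D$ to obtain a hyperbolic graph $X$ carrying the largest acylindrical action of $\hg$. We extend Chesser's theorem to every genus, and at the same time weaken the stability hypothesis to the Morse property.

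\begin{theorem}\label{thm:subgroups}
Let $g\geq2$ and let $G\leq\hg$ be a subgroup of infinite index. The following are equivalent.
\begin{enumerate}
\item $G$ is stable in $\hg$.
\item $G$ is Morse in $\hg$.
\item $G$ is finitely generated and the orbit map $G\to X$ is a quasi-isometric embedding.
\item $G$ is finitely generated, the orbit map $G\to\D$ is a quasi-isometric embedding, and no infinite order element of $G$ commutes with an annulus twist.
\end{enumerate}
\end{theorem}

The main implication does not require a subgroup at all.

\begin{theorem}\label{thm:subsets}
Let $g\geq2$. For every Morse gauge $N$ there is $C$ such that each $N$-Morse subset $Z\subset\hg$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $Z$ is $C$-dense in $\hg$.
\item[(b)] The orbit map restricts to a $(C,C)$-quasi-isometric embedding $Z\to X$.
\end{enumerate}
Conversely, if (b) holds and geodesics with endpoints in $Z$ stay within $C$ of $Z$, then $Z$ is Morse, with gauge depending only on $C$ and $g$.
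\end{theorem}

Taking $Z$ to be a quasigeodesic shows that $\hg$ has the Morse local-to-global property. This and other consequences appear in Section \ref{sec:apps}. Results of this kind are known in the following settings.
\begin{enumerate}
\item In surface mapping class groups, the stable subgroups are the convex cocompact ones \cite{DT}. Kim \cite{Kim} showed that Morse subgroups of infinite index are stable.
\item Russell, Spriano, and Tran proved the dichotomy of Theorem \ref{thm:subsets} for surface mapping class groups \cite{RST1}, and the Morse local-to-global property for hierarchically hyperbolic groups \cite{RST2}.
\item Tran \cite{Tran} showed that Morse subgroups of infinite index in one-ended right-angled Artin groups are stable.
\end{enumerate}

\subsection{Methodology}

Chesser's proof uses a hierarchically hyperbolic structure on $\mathcal H_2$. For $g\geq3$ there is no such structure, since $\hg$ has exponential Dehn function \cite{HH2}. Moreover, $\hg$ is exponentially distorted in the mapping class group of the boundary \cite{HH1}, so quasigeodesics cannot be borrowed from the surface.

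We work with Lipschitz maps instead. To each subarc $\beta$ of a meridian $c$ we associate a uniformly Lipschitz map $r_\beta\colon\hg\to\hg$. As $\beta$ grows, these maps interpolate between the identity and a map into the stabilizer of $c$. The construction builds on Hensel's proof that meridian stabilizers are undistorted \cite{Hen}, which is in turn analogous to work of Handel and Mosher on $\operatorname{Out}(F_n)$ \cite{HM}. In particular, the need to control nested surgery arcs comes from Hensel's treatment of ``wings.''

The maps $r_\beta$ are not known to be retractions, because straightening a surgered curve can move it across the ends of $\beta$. An area computation provides a substitute: after two applications of $r_\beta$, some meridian is almost unaffected by further surgery. Given a Morse subset $Z$, we grow $\beta$ until such meridians are about to disappear from a neighborhood of $Z$. This assigns a point of $Z$ to $c$, and we show that the assignment is coarsely Lipschitz on $\D$. Johannson's theory then allows us to pass from $\D$ to $X$.

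\subsection{Outline of the paper}

Section \ref{sec:back} collects background. Section \ref{sec:surgery} constructs the maps $r_\beta$, and Section \ref{sec:clean} contains the area argument. In Section \ref{sec:disk} we embed Morse subsets in the disk graph. Section \ref{sec:annuli} deals with annulus twists and proves the main theorems. Section \ref{sec:apps} gives applications, and Section \ref{sec:discussion} records a question that we leave open.

\section{Background}\label{sec:back}

\subsection{The handlebody group and meridians}

Let $V$ be a handlebody of genus $g\geq2$ and let $S=\partial V$. We regard $\hg$ as a subgroup of $\MCG(S)$ and give it a word metric $d$. We fix a hyperbolic metric on $S$. Curves are essential and simple, and are represented by geodesics unless we say otherwise.

A \emph{meridian} is a curve bounding a disk in $V$. The \emph{disk graph} $\D$ has the meridians as vertices, with edges for disjointness. An \emph{annulus twist} is an element $T_aT_b^{-1}\in\hg$, where $a$ and $b$ are disjoint, non-isotopic curves that cobound an annulus in $V$.

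A \emph{simple system} is a set of disjoint meridians whose complementary components are planar. Every meridian belongs to one. Any two simple systems are joined by a finite sequence of simple systems in which consecutive terms are disjoint. A mapping class of $S$ that takes one simple system to another lies in $\hg$. See \cite[\S\S2--3]{Hen} for these facts.

Fix a simple system $\Delta_0$, a meridian $m\in\Delta_0$, and a finite filling set $\mu$ of curves that are not meridians. The orbit map to $\D$ or $X$ is $x\mapsto xm$, and we write $d_\D(x,y)$ for $d_\D(xm,ym)$. For a meridian $e$, set
\[P_e=\{x\in\hg: i(e,x\mu)\leq\kappa\},\]
where $\kappa\geq i(\Delta_0,\mu)$ is large enough that every $P_e$ is nonempty. These sets cover $\hg$, and a bound on $i(e,x\mu)$ gives a bound on $d(x,P_e)$. Each $P_e$ is within bounded Hausdorff distance of a translate of one of finitely many meridian stabilizers. These stabilizers are undistorted in $\hg$ by \cite[Theorem 1.1]{Hen}.

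\subsection{Subsurface projections and witnesses}

A \emph{domain} is a connected essential subsurface $Y\subset S$ other than a pair of pants. Annuli are allowed. We write $d_Y$ for subsurface projection distance, and say that a curve \emph{cuts} $Y$ if its projection to $Y$ is nonempty. For $x,y\in\hg$ put $d_Y(x,y)=d_Y(x\mu,y\mu)$.

A \emph{marking} will mean a filling set of curves whose pairwise intersection numbers are bounded in terms of $g$. We use the following standard facts from \cite{MM,Beh,BM}.
\begin{enumerate}
\item[(P1)] For markings $\nu,\nu'$, each of $i(\nu,\nu')$ and $\sup_Yd_Y(\nu,\nu')$ is bounded in terms of the other. Only finitely many domains have $d_Y(\nu,\nu')$ above a uniform threshold.
\item[(P2)] Given a multicurve $\Delta$ and a marking $\nu$, there is a marking $\nu'\supset\Delta$ such that $d_Y(\nu,\nu')$ is uniformly bounded for all $Y$ not cut by $\Delta$.
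\item[(P3)] There is $E$ such that, if a curve $a$ cuts a non-annular domain $Y$ and $d_a(\nu,\nu')\geq E$, then $d_Y(\nu,a)\leq d_Y(\nu,\nu')+E$.
\end{enumerate}
Property (P3) combines the bounded geodesic image theorem with the Behrstock inequality.

A \emph{witness} is a non-annular domain cut by every meridian. Let $\W$ be the set of witnesses. For $W\in\W$, let $\widehat W$ be $W$ with its boundary circles capped by punctured disks. Let $\Y\subset\W$ consist of those $W$ for which the restriction $\Stab_{\hg}(W)\to\MCG(\widehat W)$ has finite kernel. Wan's graph $X$ has the meridians as vertices. Two are adjacent when their distance in every $Y\in\Y$ is at most a fixed large constant.

Below, $[t]_A$ equals $t$ if $t\geq A$ and $0$ otherwise, and $\asymp$ denotes equality up to additive and multiplicative constants depending on $A$ and $g$.

\begin{theorem}\label{thm:known}
For all sufficiently large $A$, the following hold.
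\begin{enumerate}
\item \cite[Theorems 19.9, 20.4]{MS} The graph $\D$ is hyperbolic, and $d_\D\asymp\sum_{W\in\W}[d_W]_A$.
\item \cite[Lemma 3.5]{Wan} If $u$ lies on a geodesic of $\D$ from $a$ to $b$, then $d_W(a,u)+d_W(u,b)\leq d_W(a,b)+A$ for all $W\in\W$.
\item \cite[Theorems 1.3, 1.4]{Wan} The graph $X$ is hyperbolic, $\hg$ acts acylindrically on it, and $d_X\asymp\sum_{Y\in\Y}[d_Y]_A$.
\end{enumerate}
\end{theorem}

\subsection{Morse subsets and stability}

A set $Z\subset\hg$ is \emph{$N$-Morse} if, for every $Q$, each $(Q,Q)$-quasigeodesic with endpoints in $Z$ lies in the neighborhood $\Nb_{N(Q)}(Z)$. A Morse subgroup is finitely generated and undistorted, and a subgroup is stable if and only if it is Morse and hyperbolic \cite{Tran}.

Let $\pi\colon\hg\to Z$ be a closest point projection. By \cite[Theorem 1.4]{ACGH}, there is a nondecreasing sublinear function $\rho$, depending only on $N$, such that
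\begin{equation}\label{eq:contract}
d(x,y)\leq d(x,Z)\quad\Longrightarrow\quad d(\pi x,\pi y)\leq\rho(d(x,Z)).
\end{equation}

\begin{lemma}\label{lem:path}
For every $\epsilon>0$ there are $R$ and $C$, depending on $\epsilon$ and $N$, with the following property. If a path of length $\ell$ from $x$ to $y$ meets $\Nb_R(Z)$ in a possibly empty set of diameter at most $B$, then
\[d(\pi x,\pi y)\leq\epsilon(\ell+d(x,Z))+B+C.\]
\end{lemma}

\begin{proof}
Choose $R$ so that $\rho(r)\leq\epsilon r/4$ for $r\geq R$. Cut a subpath avoiding $\Nb_R(Z)$ into pieces, each as long as the distance from its initial point to $Z$, except that the last may be shorter. That distance is never more than $\ell+d(x,Z)$. By \eqref{eq:contract}, the projection moves by at most $\frac\epsilon2(\ell+d(x,Z))$ along the subpath. Apply this before the first visit to $\Nb_R(Z)$ and after the last.
\end{proof}

The next lemma is a standard consequence of acylindricity, following Sisto \cite{Sis}. We include the proof because we need uniform constants.

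\begin{lemma}\label{lem:acyl}
Let $\gamma$ be a sequence in $\hg$ with steps of size at most $\Lambda$ whose image in $X$ is a $(\Lambda,\Lambda)$-quasigeodesic. Then $\gamma$ is Morse, with gauge depending only on $\Lambda$ and $g$.
\end{lemma}

\begin{proof}
For $w\in\hg$ let $s(w)$ minimize $d_X(wm,\gamma(s)m)$. By hyperbolicity there is $\eta$ such that, for each $n$, the following holds for some $K_0$. If $|s(w)-s(w')|\geq K_0$, then every geodesic $[wm,w'm]$ passes within $\eta$ of both $\gamma(s)m$ and $\gamma(s+n)m$, for some $s$. Take $n$ so large that, by acylindricity, only finitely many elements move both of these points by at most $2\eta$.

Suppose also that $d(w,w')\leq L$. There are finitely many possibilities for $w^{-1}w'$, for $\gamma(s)^{-1}\gamma(s+n)$, and for the two nearby vertices on a fixed geodesic $[m,w^{-1}w'm]$. Each possibility leaves finitely many values of $w^{-1}\gamma(s)$. Hence $d(w,\gamma)\leq R(L)$ for some function $R$.

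Thus $s$ changes by at most $K_0(\ell/L+1)$ along a path of length $\ell$ outside $\Nb_{R(L)}(\gamma)$. For $L$ large compared with $Q$, this bounds the length of every excursion of a $(Q,Q)$-quasigeodesic outside that neighborhood.
\end{proof}

\section{Surgery Along Part of a Meridian}\label{sec:surgery}

In this section and the next, ``bounded'' means bounded in terms of $g$ and any constants in the hypotheses.

\subsection{Descendants}

Let $\widehat S$ be the boundary of the universal cover of $V$. It is planar, so every simple closed curve in it separates. Let $F\subset S$ be an embedded multicurve whose components are null-homotopic in $V$. We allow trivial and parallel components.

A path transverse to $F$ has a sequence of crossings with $F$. A set of these crossings is \emph{tight} if, when the path is lifted to $\widehat S$, they lie on distinct components of the preimage of $F$. The path is \emph{tight for $F$} if the set of all its crossings is tight.

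On each meridian $c$, fix an orientation and a starting point lying on no other curve. A \emph{window} on $c$ is an initial subarc $\beta$ whose terminal point lies on no other curve. The \emph{full} window is all of $c$. In any construction we shorten it very slightly so that it is embedded. We regard $c$ itself as having no crossings with $\beta$.

Suppose $\beta$ is not tight for $F$. Consider the first point at which a lift of $\beta$ meets some lifted component for the second time, and let $w\subset\beta$ be the subarc between the two meetings. Since lifted components separate, the interior of $w$ misses $F$, and both ends of $w$ meet one component $f$ from the same side. We call $w$ a \emph{wave}.

Delete two short arcs of $f$ at the ends of $w$, and add two geodesic segments running along the two sides of $w$. We call these segments \emph{caps}, and place them much closer to $\beta$ than all earlier caps. This replaces $f$ by two \emph{children}, both null-homotopic in $V$. Each lift of a child to $\widehat S$ comes from a definite lift of $f$. Two crossings with $\beta$ disappear and none are created.

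We repeat this, \emph{without straightening}, until $\beta$ is tight. Three observations are immediate.
\begin{enumerate}
\item[(i)] The surgeries applied to the curves coming from one component do not depend on the other components. So a meridian $e$ has a well-defined nonempty set $e^\beta$ of \emph{descendants}, the essential curves present at the end. Disjoint meridians have disjoint descendants.
\item[(ii)] Surgery preserves planarity of the complementary components. So if $\Delta$ is a simple system, then so is $\Delta^\beta=\bigcup_{e\in\Delta}e^\beta$, with isotopic curves identified.
\item[(iii)] Lengthening $\beta$ only appends surgeries, at most one for each new crossing.
\end{enumerate}

\subsection{Completing the descendants to an element of $\hg$}

A simple system does not determine a point of $\hg$, even coarsely. We supply the missing information with a marking.

For $x\in\hg$, a \emph{segment} is either a subarc of $\beta$, or a subarc of a curve of $x\mu$ whose interior misses $\beta$. Let $U_\beta(x)$ be the set of curves homotopic to a closed path made of at most $k_0$ segments, where $k_0$ is chosen in the next lemma.

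\begin{lemma}\label{lem:U}
For suitable $k_0=k_0(g)$, the set $U_\beta(x)$ is a marking. The number $i(U_\beta(x),U_\beta(x'))$ is bounded when $d(x,x')\leq1$. The number $i(U_\beta(x),U_{\beta^+}(x))$ is bounded when $\beta^+\supset\beta$ and $\beta^+\setminus\beta$ contains at most one point of $x\mu$.
\end{lemma}

\begin{proof}
Collapse $\beta$ to a point, which does not change $S$ topologically. The image of $x\mu$ is a graph with boundedly many vertices whose complementary regions are disks. It has a subgraph with the same property and boundedly many edges. There are finitely many such subgraphs up to homeomorphism of $S$, so edge paths of bounded length represent a filling set of curves. This determines $k_0$.

Away from the collapsed point, segments for $x$ and $x'$ cross boundedly often. A path made of $k$ segments visits that point at most $k$ times. So two such paths have intersection number bounded in terms of $k$. Finally, a segment for $\beta$ is a concatenation of boundedly many segments for $\beta^+$.
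\end{proof}

Say that a meridian $e$ is \emph{adapted} to a marking $\nu$ if each curve of $\nu$ is a union of boundedly many arcs that are tight for $e$. A simple system is adapted if all its members are.

\begin{lemma}\label{lem:adapted}
If $i(e,x\mu)$ is bounded, then every $f\in e^\beta$ is adapted to $U_\beta(x)$.
\end{lemma}

\begin{proof}
Keep $f$ in the position produced by the surgeries. Every subarc of $\beta$ is tight for $f$. A segment in $x\mu$, perturbed if necessary, crosses $f$ at boundedly many points of $e$. Its other crossings are with caps, near an endpoint $q\in\beta$.

The caps near $q$ belong to the waves containing $q$, which are nested: $w_1\subset w_2\subset\cdots$. When $w_1$ is about to be used, the initial points of all the $w_j$ are still crossings. They precede the terminal point of $w_1$, so they lie on distinct lifted components. The lifted caps of $w_j$ come from the component through the initial point of $w_j$. Hence the crossings near $q$ are tight.

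A closed path made of $k_0$ segments is therefore a union of boundedly many tight paths. Passing to geodesic representatives only cancels pairs of crossings, so this property persists.
\end{proof}

Given a simple system $\Delta$ and a marking $\nu$, say that $y\in\hg$ \emph{realizes} $(\Delta,\nu)$ if $i(\Delta,y\mu)$ is bounded and $d_Y(y\mu,\nu)$ is bounded for all $Y$ not cut by $\Delta$. Such a $y$ always exists. Indeed, take $\nu'$ from (P2). The pair $(\Delta,\nu')$ lies in one of finitely many $\MCG(S)$-orbits, and a mapping class carrying one such pair to another lies in $\hg$.

\begin{lemma}\label{lem:realize}
Let $\Delta,\Delta'$ be disjoint simple systems, adapted to markings $\nu,\nu'$ respectively, with $i(\nu,\nu')$ bounded. If $y$ realizes $(\Delta,\nu)$ and $y'$ realizes $(\Delta',\nu')$, then $d(y,y')$ is bounded.
\end{lemma}

\begin{proof}
By (P1) it suffices to bound $d_Y(y,y')$ for all $Y$. This is immediate when both systems cut $Y$, and when neither does. By symmetry, suppose that $e\in\Delta'$ cuts $Y$ and $\Delta$ does not.

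Then $e$ and $Y$ lie in one component $Q$ of $S\setminus\Delta$. Since $Q$ is planar and bounded by meridians, it lifts homeomorphically to $\widehat S$, and each lift of $Q$ contains just one lift of $e$. Take $u\in\nu'$ cutting $Y$. Each component of $u\cap Q$ is a union of boundedly many tight arcs, so it meets $e$ boundedly often. This bounds $d_Y(e,u)$, whether or not $Y$ is annular. So the projections of $y'\mu$, $e$, $\nu'$, $\nu$ and $y\mu$ to $Y$ are all close.
\end{proof}

Define $r_\beta(x)$ to be an element realizing $\big((x\Delta_0)^\beta,U_\beta(x)\big)$.

\begin{prop}\label{prop:r}
There is $K=K(g)$ such that the following hold for every window $\beta$ on a meridian $c$ and all $x,x'\in\hg$.
\begin{enumerate}
\item $d(r_\beta x,r_\beta x')\leq Kd(x,x')$.
\item If $x\in P_e$ and $f\in e^\beta$, then $d(r_\beta x,P_f)\leq K$.
\item If $\beta^+\supset\beta$ and $\beta^+\setminus\beta$ contains at most one point of $x\mu\cup x\Delta_0$, then $d(r_\beta x,r_{\beta^+}x)\leq K$. If $\beta$ misses $x\mu\cup x\Delta_0$, then $d(x,r_\beta x)\leq K$.
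\item If $\beta$ is full, then $d(r_\beta x,P_c)\leq K$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), assume $d(x,x')=1$ and let $\Delta'=x'\Delta_0$. For (2), let $\Delta'$ be a simple system containing $e$, with $i(\Delta',x\mu)$ bounded. Up to translation by $x$ there are finitely many cases. So $x\Delta_0$ is joined to $\Delta'$ by a bounded sequence of consecutively disjoint simple systems, each having bounded intersection with $x\mu$. Their systems of descendants are consecutively disjoint, and are adapted to $U_\beta(x)$ by Lemma \ref{lem:adapted}. Lemmas \ref{lem:U} and \ref{lem:realize} now give (1) and (2).

In (3), the two systems of descendants differ by at most one surgery, so they are disjoint and the same lemmas apply. If $\beta$ misses $x\mu\cup x\Delta_0$, then $x$ itself realizes the pair.

In (4), a lift of $c$ is closed, so it meets each lifted descendant an even number of times. By tightness, $c$ is disjoint from $(x\Delta_0)^\beta$. Also $i(c,U_\beta(x))\leq2k_0$, so $c$ is adapted to $U_\beta(x)$. Apply Lemma \ref{lem:realize} to $(x\Delta_0)^\beta$ and $(x\Delta_0)^\beta\cup\{c\}$.
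\end{proof}

\section{Clean Meridians}\label{sec:clean}

A meridian is \emph{$k$-clean} for $\beta$ if the crossings of its geodesic representative with $\beta$ become tight after deleting at most $k$ of them. Every wave then uses a deleted crossing, so at most $k$ surgeries are performed on this meridian and the curves coming from it.

A descendant need not be clean, since straightening it may pull many crossings into $\beta$. We show that two rounds of surgery produce a clean meridian.

In this section descendants are kept in the position produced by the surgeries, and $f^*$ denotes the geodesic isotopic to $f$. All windows lie on two disjoint meridians $c$ and $c'$. We push their endpoints very slightly off $c\cup c'$, so that they lie on none of the finitely many curves involved.

If $f$ is co-oriented, a crossing is \emph{positive} when the window passes to the positive side of $f$. Children inherit co-orientations. Call a simple closed piecewise geodesic $f$ \emph{convex} if all its angles on the positive side are at most $\pi$.

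Suppose $f$ is convex and essential. Each lift of $f$ to $\mathbb H^2$ bounds a convex region on its positive side. This region contains the positive half-plane of the corresponding lift of $f^*$. The strip between the two lifts descends to an annulus $A(f)$, possibly empty, immersed in $S$. Let $m_f(p)$ be the number of times $A(f)$ covers the point $p$.

\begin{lemma}\label{lem:drift}
Let $f$ be convex and essential, and consider a window from $p$ to $q$. The crossing sequence of $f^*$ is a subsequence of the following: $m_f(p)$ positive crossings, then the crossings of $f$, then $m_f(q)$ negative crossings. Among the crossings of $f$, this correspondence preserves signs and tightness.
\end{lemma}

\begin{proof}
The lifts of $f$ and of $f^*$ to $\mathbb H^2$ have the same dual tree. Lift the window. Its initial point determines a vertex $v_p$ with respect to $f$ and a vertex $v_p^*$ with respect to $f^*$. The edges of $[v_p^*,v_p]$ correspond to the $m_f(p)$ strips containing that point, and each is crossed positively. Define $v_q$ and $v_q^*$ similarly.

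The crossings of $f^*$ form the path $[v_p^*,v_q^*]$. It is obtained by reducing the concatenation of $[v_p^*,v_p]$, the edge path given by the crossings of $f$, and $[v_q,v_q^*]$.
\end{proof}

A co-oriented meridian is \emph{one-sided} for $\beta$ if the crossing sequence of its geodesic consists of a block of positive crossings, then a tight block, then a block of negative crossings. Blocks may be empty.

\begin{lemma}\label{lem:convex}
Let $e$ be a meridian.
\begin{enumerate}
\item If $\beta$ is not tight for $e$, then $e$ has two descendants that contain disjoint arcs of $e$, each consisting of that arc and a single cap. Each is convex for a suitable co-orientation.
\item If $e$ is one-sided for $\beta$, and $M$ is a set of $k\geq1$ endpoints of windows, then $e$ has a convex descendant $f$ with $\sum_{p\in M}m_f(p)\leq k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The pairs of crossings removed by the surgeries are unlinked on the circle $e$. So at least two arcs of $e$ join such a pair and contain no other removed crossing. Each, together with one cap, is a final component. It is essential because there are no geodesic bigons, and both of its corners turn toward the side of the wave.

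(2) The two ends of a wave have opposite signs and cannot both lie in the tight block. So every wave begins with a positive crossing and ends with a negative one. Thus all waves lie on the positive side, and all curves that appear are convex.

Orient each curve with its positive side on the left, and let $\theta(f)$ be the sum of its exterior angles. By Gauss--Bonnet, $A(f)$ has area $\theta(f)$. Let an essential curve $f$ have children $f_1,f_2$, and let $B$ be the thin quadrilateral between the two new caps. Then
\[\partial B=f-f_1-f_2,\qquad \operatorname{area}(B)=2\pi+\theta(f)-\theta(f_1)-\theta(f_2).\]

Suppose both children are essential. Then $f^*,f_1^*,f_2^*$ bound a pair of pants $\Pi$, with embedded interior and area $2\pi$. The chain
\[A(f_1)+A(f_2)+B-A(f)-\Pi\]
is a $2$-cycle of area zero, so its multiplicity is zero almost everywhere. Hence $m_{f_1}(p)+m_{f_2}(p)\leq m_f(p)+1$ for $p\in M$.

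Suppose instead that $f_2$ is trivial. By Gauss--Bonnet it bounds a disk $E$ on its positive side, of area $\theta(f_2)-2\pi$. Then $A(f_1)+E+B-A(f)$ is a cycle of area zero, so $m_{f_1}(p)\leq m_f(p)$.

In either case, if $\sum_Mm_f\leq k-1$, then some essential child satisfies the same bound. Start with $e$, for which $m_e=0$.
\end{proof}

From now on \emph{clean} means $6$-clean. Let $C_\beta$ be the union of the sets $P_e$ over all meridians $e$ that are clean for $\beta$. This set shrinks as $\beta$ grows, and it always contains $P_c$.

\begin{prop}\label{prop:clean}
Let $\beta,\beta'$ be windows on disjoint meridians, and put
\[R_\beta=r_\beta\circ r_\beta,\qquad J=r_\beta\circ r_{\beta'}\circ r_{\beta'}\circ R_\beta.\]
The image of $R_\beta$ lies in a bounded neighborhood of $C_\beta$. The image of $J$ lies in a bounded neighborhood of $C_\beta\cap C_{\beta'}$.
\end{prop}

\begin{proof}
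By Proposition \ref{prop:r}(1) and (2), it suffices to follow any meridian $e$ through successive rounds of surgery, straightening after each round, and end with a clean meridian.

By Lemmas \ref{lem:convex}(1) and \ref{lem:drift}, some $e_1\in e^\beta$ is one-sided for $\beta$. Apply Lemma \ref{lem:convex}(2) with the two endpoints of $\beta$. It gives $e_2\in e_1^\beta$ that is $1$-clean and one-sided for $\beta$. This proves the first statement.

We next find $e_3\in e_2^{\beta'}$ that is one-sided for both windows. If $\beta'$ is tight for $e_2$, take $e_3=e_2$. Otherwise use Lemma \ref{lem:convex}(1), choosing a descendant that avoids the one exceptional crossing of $e_2$ with $\beta$. Its cap runs along $\beta'$ and so misses $\beta$. Thus both windows are tight for this descendant before straightening, and Lemma \ref{lem:drift} applies.

Now use Lemma \ref{lem:convex}(2) twice, with all four endpoints. We first obtain $e_4\in e_3^{\beta'}$, which is $3$-clean for $\beta'$ and, by Lemma \ref{lem:drift}, still one-sided for $\beta$. We then obtain $e_5\in e_4^\beta$, which is $3$-clean for $\beta$ and $6$-clean for $\beta'$.
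\end{proof}

\section{Morse Subsets Embed in the Disk Graph}\label{sec:disk}

Fix an $N$-Morse subset $Z$. Constants may now depend on $g$ and $N$. The notation $O(\cdot)$ hides constants that depend only on $g$. We write $o(D)$ for a quantity bounded by a sublinear function of $D$ that depends only on $g$ and $N$.

\subsection{Intersections with meridian stabilizers}

\begin{prop}\label{prop:dichotomy}
Either $Z$ is uniformly dense in $\hg$, or for every $r$ there is $B(r)$ such that $\diam(P_e\cap\Nb_r(Z))\leq B(r)$ for all meridians $e$.
\end{prop}

\begin{proof}
The twist $T_e$ is central in $\Stab(e)$, and annular projection measures twisting about $e$ by a coarsely Lipschitz function. So $\Stab(e)$ is quasi-isometric to $\mathbb Z\times(\Stab(e)/\langle T_e\rangle)$. Since $\Stab(e)$ is undistorted, $P_e$ is uniformly quasi-isometric to a product $A_1\times A_2$ of infinite Cayley graphs, with the $\ell^1$ metric. Let $Z_r\subset A_1\times A_2$ be the preimage of $\Nb_r(Z)$.

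Apply Lemma \ref{lem:path} to maximal excursions of a quasigeodesic away from $Z$. An excursion has length bounded linearly in terms of the distances of its ends from $Z$. This gives a constant $R$, and for each $r$ a constant $r'$, such that:
\begin{itemize}
\item[$(*)$] A $(3,0)$-quasigeodesic of $A_1\times A_2$ with endpoints in $Z_r$ lies in $Z_{r'}$. Its points at distance at least $r'$ from both endpoints lie in $Z_R$.
\end{itemize}

Choose $r$ so that every neighbor of a point of $Z_R$ lies in $Z_r$. We claim there is $\ell_0$ such that $w\in Z_R$ whenever $w,v\in Z_r$ and $d(w,v)\geq\ell_0$.

Write $w=(a,b)$ and $v=(a',b')$. By symmetry assume $\ell=d(a,a')\geq\ell_0/2$. By $(*)$, $(a',b)\in Z_{r'}$. Let $b$ be the midpoint of a geodesic $[b_-,b_+]$ of length $2\ell$. The two paths
\[(a,b)\to(a,b_\pm)\to(a',b_\pm)\to(a',b)\]
are $(3,0)$-quasigeodesics, so $(a,b_\pm)\in Z_{r''}$ for a uniform $r''$. The point $w$ is the midpoint of $\{a\}\times[b_-,b_+]$. For large $\ell_0$, $(*)$ gives $w\in Z_R$, proving the claim.

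If some $Z_s$ has large enough diameter in terms of $s$, then by $(*)$ the set $Z_R$ has two points at distance at least $2\ell_0$. By the claim $Z_R$ is then closed under passing to neighbors, so it is everything. Hence $P_e$ lies in a uniform neighborhood of $Z$.

If $e'$ is disjoint from $e$, then $P_{e'}$ has unbounded coarse intersection with $P_e$, so the same conclusion holds for $e'$. As $\D$ is connected and the sets $P_e$ cover $\hg$, the set $Z$ is uniformly dense.
\end{proof}

For the rest of the section we assume the second alternative. Our goal is the following.

\begin{theorem}\label{thm:disk}
There is $C$ such that $d(x,y)\leq Cd_\D(x,y)+C$ for all $x,y\in Z$.
\end{theorem}

\subsection{Clean points near $Z$}

Enlarge $K=K(g)$ so that $R_\beta$ and $J$ are $K$-Lipschitz, and the neighborhoods in Proposition \ref{prop:clean} have radius $K$. Let $R_\beta[x,y]$ be the path obtained by applying $R_\beta$ to a geodesic $[x,y]$ and interpolating by geodesics. It has length at most $Kd(x,y)$ and lies within $2K$ of $C_\beta$.

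Fix $\epsilon>0$, small in terms of $g$ alone, as needed in the proofs below. Let $R$ be given by Lemma \ref{lem:path}, and put $Z^+=\Nb_{R+2K}(Z)$. Finally, define
\[\delta_\beta(x)=\max\{d(x,r_\alpha x):\alpha\subset\beta\text{ a window}\}.\]
This function is $(K+1)$-Lipschitz.

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
\item Suppose $x,y$ lie within $O(1)$ of some $P_e$, and $d(x,y)$ and $d(x,Z)$ are $O(D)$. Then $d(\pi x,\pi y)=o(D)$.
\item Suppose $x\in C_\beta$, and $\delta_\beta(x)$ and $d(x,Z)$ are $O(D)$. Then $\pi r_\beta x$ and $\pi R_\beta x$ are within $o(D)$ of $\pi x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Join $x$ to $y$ by a path of length $O(D)$ in a bounded neighborhood of $P_e$. It meets each $\Nb_r(Z)$ in a set of bounded diameter. So Lemma \ref{lem:path} applies with arbitrarily small parameter.

(2) Let $x\in P_e$ with $e$ clean. At most six surgeries occur for $e$. By Proposition \ref{prop:r}(2) and (3), the points $r_\alpha x$ for $\alpha\subset\beta$ form a coarse path from $x$ to $r_\beta x$ that lies near boundedly many sets $P_f$.

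Thus we can pass from $x$ to $r_\beta x$ in boundedly many moves, staying within $\delta_\beta(x)$ of $x$. Each move either has bounded length or joins two points near the same $P_f$. Applying $r_\beta$ gives a sequence of the same kind from $r_\beta x$ to $R_\beta x$. Now use (1).
\end{proof}

\begin{lemma}\label{lem:halve}
Let $u\in C_\beta$ and $y\in C_\beta\cap Z^+$, and put $D=d(u,y)$. Suppose $d(u,Z)\leq D/100$ and $\delta_\beta(u)\leq100KD$. If $D$ is sufficiently large, then there is $y'\in C_\beta\cap Z^+$ with $D/5\leq d(u,y')\leq D/2$.
\end{lemma}

\begin{proof}
The path $R_\beta[u,y]$ has length $O(D)$ and stays within $O(D)$ of $Z$. Consider the function $v\mapsto d(u,\pi v)$ along it. By Lemma \ref{lem:small}(2), it starts below $D/100+o(D)$ and ends above $D-o(D)$. By \eqref{eq:contract}, it changes by $o(D)$ along each edge.

So there is a subpath on which this function stays in $[D/4,D/3]$ and changes by at least $D/13$. Since $\epsilon$ is small, Lemma \ref{lem:path} forces this subpath to meet $\Nb_R(Z)$. Take $y'\in C_\beta$ within $2K$ of such a point.
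\end{proof}

\begin{lemma}\label{lem:inert}
There is $h$ such that, if $u,v\in C_\beta\cap Z^+$ and $d(u,v)\geq h$, then $\delta_\beta(u)\leq h$.
\end{lemma}

\begin{proof}
Let $h$ be large and suppose $\delta_\beta(u)>h$. By Proposition \ref{prop:r}(3), we may shorten $\beta$ so that $d(u,r_\beta u)>h$ and $\delta_\beta(u)\leq h+K$. Both $u$ and $v$ remain in $C_\beta$. Starting from $v$ and applying Lemma \ref{lem:halve} repeatedly, we find $y\in C_\beta\cap Z^+$ with
\[\frac{h}{50K}\leq d(u,y)\leq\frac{h}{10K}.\]

By Lemma \ref{lem:small}(2), $\pi r_\beta u$ is within $o(h)$ of $u$, and $\pi r_\beta y$ is within $o(h)$ of $y$. In particular $d(r_\beta u,Z)\geq h/2$. Since $d(r_\beta u,r_\beta y)\leq h/10$, \eqref{eq:contract} gives $d(\pi r_\beta u,\pi r_\beta y)=o(h)$. Therefore $d(u,y)=o(h)$, a contradiction for large $h$.
\end{proof}

\subsection{Projecting the disk graph to $Z$}

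We may assume $\diam Z>2h$, since otherwise Theorem \ref{thm:disk} is trivial.

\begin{lemma}\label{lem:center}
For every meridian $c$ there are a window $\beta$ on $c$ and a point $z\in Z^+$ such that $\delta_\beta(z)\leq h+K$ and
\begin{equation}\label{eq:center}
d(z,\pi w)\leq O(\epsilon)\,d(z,w)+C\qquad\text{for all }w\in C_\beta.
\end{equation}
Here $C$ does not depend on $c$.
\end{lemma}

\begin{proof}
Let $\beta_t$ be the window of length $t$. Let $T$ be the set of $t$ for which $\diam(C_{\beta_t}\cap Z^+)>2h$. It contains all small $t$ and is closed under decreasing $t$. For $t\in T$, Lemma \ref{lem:inert} shows that $\delta_{\beta_t}\leq h$ on all of $C_{\beta_t}\cap Z^+$.

Fix $u\in P_c$, which lies in every $C_{\beta_t}$. For $t\in T$, let $y_t$ be a point of $C_{\beta_t}\cap Z^+$ closest to $u$. Then $\delta_{\beta_t}(u)\leq h+(K+1)d(u,y_t)$. So Lemma \ref{lem:halve} bounds $d(u,y_t)$ independently of $t$.

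The points $y_t$ therefore lie in a finite set, and one of them, $z$, satisfies $\delta_{\beta_t}(z)\leq h$ for all $t<\sup T$. If $\sup T$ is the length of $c$, let $\beta$ be full. Otherwise let $\beta=\beta_t$ for $t$ slightly larger than $\sup T$. In both cases $\delta_\beta(z)\leq h+K$, by Proposition \ref{prop:r}(3).

Let $w\in C_\beta$ and $D=d(z,w)$. The path $R_\beta[z,w]$ has length at most $KD$ and starts a bounded distance from $z$. By Lemma \ref{lem:small}(2), the projection of its terminal point is within $o(D)+C$ of $\pi w$.

If $\beta$ is full, the path lies near $P_c$, and Lemma \ref{lem:small}(1) gives \eqref{eq:center}. Otherwise the path meets $\Nb_R(Z)$ in a set of diameter at most $2h+4K$, and Lemma \ref{lem:path} gives \eqref{eq:center}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
For each meridian $c$, choose $\beta(c)$ and $z(c)$ as in Lemma \ref{lem:center}. Let $c,c'$ be disjoint, with data $(\beta,z)$ and $(\beta',z')$, and put $D=d(z,z')$.

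The map $r_\beta$ moves $z$ by at most $h+K$, and $r_{\beta'}$ moves $z'$ by at most $h+K$. Since both maps are $K$-Lipschitz, $d(z,Jz)=O(D+h)$. By Proposition \ref{prop:clean} there is $w\in C_\beta\cap C_{\beta'}$ within $K$ of $Jz$. Applying \eqref{eq:center} for both windows gives
\[D\leq d(z,\pi w)+d(\pi w,z')\leq O(\epsilon)(D+h)+2C.\]
As $\epsilon$ is small, $D$ is bounded. So $c\mapsto z(c)$ is Lipschitz on $\D$.

If $x\in Z$ and $c=xm$, then $x\in P_c\subset C_{\beta(c)}$. Taking $w=x$ in \eqref{eq:center} bounds $d(x,z(xm))$. The theorem follows.
\end{proof}

\section{Annulus Twists and the Main Theorems}\label{sec:annuli}

By Theorem \ref{thm:known}, the difference between $\D$ and $X$ is accounted for by the witnesses in $\W\setminus\Y$. We show that a Morse subset as above has bounded projections to these.

\begin{lemma}\label{lem:twist}
For every $W\in\W\setminus\Y$ there is an annulus twist whose curves do not cut $W$ and which commutes with a finite index subgroup of $\Stab_{\hg}(W)$.
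\end{lemma}

\begin{proof}
Let $U$ be the closure of $S\setminus W$. It contains no meridian. Give $V$ the boundary pattern whose faces are the components of $U$ together with the cells of $W$ dual to a fine flag triangulation. A closed curve crossing the edges of this pattern at most three times either bounds a disk meeting them in a cone, or is isotopic to an essential curve of $U$. So the pattern is complete and useful in the sense of Johannson \cite{Joh}.

We use two of his results about such patterns.
\begin{itemize}
\item Twists about admissible essential annuli and tori generate a finite index subgroup of the group of admissible mapping classes \cite[Corollary 27.6]{Joh}.
\item There is a characteristic submanifold $\Sigma$, a disjoint union of essential $I$-bundles and Seifert pieces, into which every admissible essential annulus can be admissibly isotoped \cite[\S\S9--10]{Joh}.
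\end{itemize}

Let $\mathfrak A$ be the set of pairs of disjoint non-isotopic curves in $U$ that cobound an annulus in $V$. Since $W\notin\Y$, infinitely many elements of $\hg$ can be represented by maps fixing $W$ pointwise. There are no essential tori in $V$, so the first result shows that $\mathfrak A\neq\emptyset$.

Let $\mathfrak A_0$ consist of the pairs in $\mathfrak A$ that cross no pair in $\mathfrak A$. Their curves form a multicurve invariant under $\Stab_{\hg}(W)$. It therefore suffices to show that $\mathfrak A_0\neq\emptyset$.

We may assume that two pairs cross. Their annuli then lie in one $I$-bundle component of $\Sigma$, whose base has negative Euler characteristic and whose horizontal boundary $F$ lies in $U$. Over each boundary circle of the base lies a vertical annulus, bounded by two components of $\partial F$. These curves cross no pair in $\mathfrak A$, by the second result.

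If the two curves were isotopic for every boundary circle of the base, then $S\setminus F$ would be a union of annuli. This is impossible, since it contains the interior of $W$. So one of these pairs belongs to $\mathfrak A_0$.
\end{proof}

The finiteness argument in the next proof is in the spirit of Bestvina, Bromberg, Kent, and Leininger \cite{BBKL}.

\begin{prop}\label{prop:long}
Let $\gamma_k$ be finite sequences in $\hg$, with steps of size at most $\Lambda$, whose images in $\D$ are $(\Lambda,\Lambda)$-quasigeodesics. Suppose that the endpoints $x_k,y_k$ satisfy $d_{W_k}(x_k,y_k)\to\infty$ for some $W_k\in\W\setminus\Y$.

Then there is $B$ with the following property. For every $n$, there are an annulus twist $\tau$ and $n$ consecutive terms $x$ of some $\gamma_k$, all satisfying $d(x,\tau x)\leq B$.
\end{prop}

\begin{proof}
\textbf{Step 1.} We find a constant $M$ and longer and longer subpaths $I_k\subset\gamma_k$ such that every witness $Y$ in which $I_k$ has diameter at least $M$ is missed by a single annulus twist $\tau_k$. Here ``missed'' means that its curves do not cut $Y$.

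Drop the index $k$. Let $\tau$ be given by Lemma \ref{lem:twist}, and put $D=d_W(x,y)$. Projection to $W$ is coarsely Lipschitz, so $\gamma$ has a subpath $I$, of length comparable to $D$, whose points are at least $D/4$ from both $x$ and $y$ in $W$.

For each $j$, consider a geodesic quadrilateral in $\D$ with corners $xm$, $ym$, $\tau^jym$, $\tau^jxm$. Since $\tau$ acts trivially on the curve graph of $W$, Theorem \ref{thm:known}(2) shows that the sides $[xm,\tau^jxm]$ and $[ym,\tau^jym]$ have bounded projection to $W$. For large $D$ these sides are far from $I$ in $\D$. By hyperbolicity, each $p\in I$ is then a uniformly bounded distance in $\D$ from $\tau^jq$, for some $q\in\gamma$ depending on $j$.

Let $Y$ be a witness cut by a twisting curve $a$ of $\tau$. Since $\gamma$ is finite, for large $j$ we have $d_a(p,\tau^jq)\geq E$ for all $p,q\in\gamma$. Also $d_Y(p,\tau^jq)$ is uniformly bounded for the $q$ just found. So (P3) bounds $d_Y(p\mu,a)$ for all $p\in I$. This gives $M$, which we take larger than the thresholds in (P1) and Theorem \ref{thm:known}.

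\textbf{Step 2.} By Theorem \ref{thm:known}(1), there is $\ell$ such that any two terms of $\gamma_k$ that are $\ell$ steps apart have distance at least $M$ in some witness.

Consider bi-infinite sequences $\gamma$ all of whose finite subpaths are translates of subpaths of the $\gamma_k$. For an interval $I\subset\mathbb Z$, let $F(\gamma,I)$ be the subsurface filled by the curves in those witnesses $Y$ with $d_Y(\gamma(s),\gamma(s+\ell))\geq M$ for some $s\in I$. Put $F(\gamma)=F(\gamma,\mathbb Z)$. Chains of subsurfaces have bounded length, so $F(\gamma)=F(\gamma,I)$ for some finite $I$.

Let $\mathcal L$ be the set of such $\gamma$ for which some annulus twist misses $F(\gamma)$. By Step 1, any limit of translates of the $I_k$, centered at their midpoints, belongs to $\mathcal L$. Choose $\gamma\in\mathcal L$ minimizing the length of the longest chain of subsurfaces of $F(\gamma)$.

There is $\ell'$ such that $F(\gamma,I)=F(\gamma)$ for every interval $I$ of length $\ell'$. Otherwise, a limit of translates of longer and longer exceptional subpaths would give $\gamma'\in\mathcal L$ with $F(\gamma')$ a translate of a proper subsurface of $F(\gamma)$. By (P1), $\gamma(s)^{-1}F(\gamma)$ therefore takes only finitely many values as $s$ varies.

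Let $W$ be a component of $F(\gamma)$. It contains a witness and is missed by an annulus twist, so $W\in\W\setminus\Y$. The sequence $\gamma$ lies in finitely many right cosets of $\Stab_{\hg}(W)$. If $\tau$ is the twist given by Lemma \ref{lem:twist} for $W$, then $\gamma(s)^{-1}\tau\gamma(s)$ takes finitely many values. Translating finite subpaths of $\gamma$ back into the $\gamma_k$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:noflat}
Let $Z$ be $N$-Morse, and suppose $Z\to\D$ is a $(\Lambda,\Lambda)$-quasi-isometric embedding. If $x,y\in\Nb_B(Z)$ and an annulus twist $\tau$ moves both $x$ and $y$ by at most $B$, then $d(x,y)$ is bounded in terms of $g,N,\Lambda,B$.
\end{lemma}

\begin{proof}
There are finitely many possibilities for $x^{-1}\tau x$ and $y^{-1}\tau y$, so all constants below are uniform. Powers of a multitwist have linearly growing annular projections and bounded non-annular projections. Hence $d(x,\tau^jx)$ grows linearly in $j$, while $d_\D(x,\tau^jx)$ is bounded by Theorem \ref{thm:known}(1). The same holds for $y$.

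Put $n=d(x,y)$ and $j=\Lambda'n$, with $\Lambda'$ a large constant. Consider the path that follows $\langle\tau\rangle x$ from $x$ to $\tau^jx$, then follows $\tau^j[x,y]$, and then follows $\langle\tau\rangle y$ back to $y$. Its length is linear in $n$.

Fix $r$. The first and third parts have bounded image in $\D$, so each meets $\Nb_r(Z)$ in a bounded set. Points of the second part are within a fixed multiple of $n$ from $x$ in $\D$, but at distance comparable to $\Lambda'n$ from $x$ in $\hg$. So if $\Lambda'$ is large, and $n$ is large in terms of $r$, this part misses $\Nb_r(Z)$.

Choosing $r$ suitably and applying Lemma \ref{lem:path} to the three parts, we get $d(\pi x,\pi y)\leq n/2+C$. This bounds $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subsets}]
Suppose $Z$ is not uniformly dense. By Proposition \ref{prop:dichotomy} and Theorem \ref{thm:disk}, it embeds quasi-isometrically in $\D$ with constants depending only on $g$ and $N$. Geodesics with endpoints in $Z$ stay near $Z$, so their images in $\D$ are uniform quasigeodesics.

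We claim that $d_W(x,y)$ is bounded in terms of $g$ and $N$, for all $x,y\in Z$ and $W\in\W\setminus\Y$. If not, apply Proposition \ref{prop:long} to a sequence of such geodesics, coming from possibly different $N$-Morse sets. Its conclusion contradicts Lemma \ref{lem:noflat}.

For a threshold $A$ above this bound, the sums in Theorem \ref{thm:known}(1) and (3) agree on $Z$. So $d_X\asymp d_\D\asymp d$ on $Z$, which is (b).

Under the hypotheses of the converse, geodesics with endpoints in $Z$ map to uniform quasigeodesics in $X$. They are uniformly Morse by Lemma \ref{lem:acyl}, and hence $Z$ is Morse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subgroups}]
Stable subgroups are Morse, so (1) implies (2). A subgroup of infinite index is not coarsely dense, so (2) implies (3) by Theorem \ref{thm:subsets}. If (3) holds, then $G$ is hyperbolic and undistorted, and it is Morse by Lemma \ref{lem:acyl}. So (3) implies (1).

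Assume these three conditions. Since $d_X\leq d_\D$, the group $G$ embeds quasi-isometrically in $\D$. If an infinite order element $\phi\in G$ commuted with an annulus twist, then the points $1$ and $\phi^j$ would contradict Lemma \ref{lem:noflat} for large $j$. This gives (4).

Finally, assume (4). If projections of $G$ to the witnesses in $\W\setminus\Y$ are uniformly bounded, then (3) follows from Theorem \ref{thm:known}. Otherwise apply Proposition \ref{prop:long} to geodesics in a Cayley graph of $G$. We obtain annulus twists $\tau$ and arbitrarily many elements $x\in G$ for which $x^{-1}\tau x$ lies in a fixed finite set.

The group $\hg$ has a torsion-free normal subgroup of finite index. So we can find two such elements $x\neq y$ in the same coset, with $x^{-1}\tau x=y^{-1}\tau y$. Then $yx^{-1}$ has infinite order and commutes with $\tau$, contradicting (4).
\end{proof}

\section{Applications}\label{sec:apps}

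\subsection{The Morse local-to-global property}

A group has the \emph{Morse local-to-global property} if every path that is a uniformly Morse quasigeodesic on a sufficiently large scale is globally a Morse quasigeodesic. Russell, Spriano, and Tran \cite[\S4]{RST2} prove this property for any space that is \emph{Morse detectable}. This means that the space has a coarsely Lipschitz map to a hyperbolic space under which a quasigeodesic is Morse if and only if its image is a quasigeodesic, with the constants on each side controlling those on the other.

\begin{cor}\label{cor:mltg}
For $g\geq2$, the orbit map $\hg\to X$ makes $\hg$ Morse detectable. In particular, $\hg$ has the Morse local-to-global property.
\end{cor}

\begin{proof}
The group $\hg$ contains an undistorted copy of $\mathbb Z^2$, so no quasigeodesic is coarsely dense. Theorem \ref{thm:subsets} gives one direction, and Lemma \ref{lem:acyl} gives the other.
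\end{proof}

Consequently, the combination theorems for stable subgroups in \cite{RST2} apply to handlebody groups.

\subsection{Morse elements and subgroups}

An element is a \emph{generalized loxodromic} if it is loxodromic in some acylindrical action on a hyperbolic space. Such elements are Morse \cite{Sis}. The converse can fail, even in groups with the Morse local-to-global property \cite{AZ}.

\begin{cor}
Let $g\geq2$.
\begin{enumerate}
\item An element of $\hg$ is Morse if and only if it is a generalized loxodromic.
\item Every proper hyperbolically embedded subgroup of $\hg$ is hyperbolic.
\item Every Morse subgroup of infinite index in $\hg$ is undistorted in $\MCG(S)$. It is convex cocompact if and only if all its infinite order elements are pseudo-Anosov.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), a Morse element is loxodromic on $X$ by Theorem \ref{thm:subgroups}.

For (2), such a subgroup is Morse \cite{Sis}. It has infinite index because it is almost malnormal. Hence it is stable.

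For (3), Theorem \ref{thm:known}(1) and the distance formula of \cite{MM} bound $d_\D$ linearly in terms of the word metric of $\MCG(S)$. So condition (4) of Theorem \ref{thm:subgroups} implies that the subgroup is undistorted in $\MCG(S)$. The second assertion then follows from \cite{BBKL}, where undistorted, purely pseudo-Anosov subgroups are shown to be convex cocompact.
\end{proof}

\section{Discussion of the Hypotheses}\label{sec:discussion}

In genus two, Chesser's theorem shows that the clause about annulus twists in Theorem \ref{thm:subgroups}(4) is redundant. Her example \cite[\S7]{Che} shows that it is necessary for every $g\geq3$. By Theorem \ref{thm:subgroups}, it is the only obstruction to extending her theorem.

One would also like to weaken the other clause of (4), in analogy with \cite{BBKL}. We have not settled the following.

\begin{question}
Let $g\geq3$. Suppose that $G\leq\hg$ is finitely generated and undistorted in $\hg$, and that every infinite order element of $G$ is Morse. Must $G$ be stable?
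\end{question}

By Theorem \ref{thm:subgroups}, this amounts to asking whether such a group embeds quasi-isometrically in $\D$. The argument of Section \ref{sec:disk} does not decide this, because it uses the contraction property \eqref{eq:contract} for the whole subgroup.

\end{document}
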